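\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\newcommand{\da}{{\dot\alpha}}
\newcommand{\db}{{\dot\beta}}
\newcommand{\q}{\theta}
\newcommand{\ka}{\kappa}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{center}
{\Large\bf All composite operators of $\cN=4$ super-Yang-Mills theory\\[1mm]
from one twistor determinant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
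\end{center}

\vskip .6truecm
\centerline{\bf Abstract}
\medskip
\noindent
We show that every single-trace composite operator of $\cN=4$ SYM is a Taylor coefficient of one logarithmic determinant in Lorentz harmonic chiral (LHC) superspace, or equivalently on a twistor line. The coordinates of the line are replaced by noncommuting variables obeying the self-duality equations. The operators are in one-to-one correspondence with the anomaly-free traces on the algebra of these variables. The construction is gauge invariant off shell and exact in the interacting classical theory. It writes any tree-level MHV form factor as a Parke--Taylor factor times one trace, and it extends Osborn's multi-instanton formula from $\tr F^2$ to all single-trace operators.

\section{Introduction}

In this note we obtain all the single-trace operators of $\cN=4$ SYM, protected or not and with any number of covariant derivatives, from a single determinant. We use the LHC formulation of the theory \cite{CS1}, which is equivalent to the twistor one \cite{Mason,BMS}.

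A twistor expression for scalar operators was proposed in \cite{ABMS} and corrected in \cite{KMSW1}. Chicherin and Sokatchev \cite{CS1,CS2} derived it from the harmonic connection $A^{--}$, by showing that the chiral supercurvature is $W_{AB}=\pa^+_A\pa^+_BA^{--}$. This formula yields the scalars, the chiral gluinos and one half of the field strength. The other fields and the covariant derivatives were included in \cite{KMSW2}, by differentiating and shrinking a light-like Wilson loop, and in \cite{CS3}, by means of $\bar Q$-supersymmetry and covariant derivatives in harmonic space. Both papers assemble an operator field by field and obtain all tree-level MHV form factors. Costello and Paquette \cite{CP} identified the local operators of the self-dual theory with the conformal blocks of a chiral algebra, and Bu and Casali \cite{BC} constructed the blocks one operator at a time.

For half-BPS operators a more economical description exists. The chiral stress-tensor multiplet is a Grassmann integral of the logarithm of the Cauchy--Riemann determinant on a twistor line \cite{CDEHKMS}. Caron-Huot, Coronado and M\"uhlmann \cite{CCM} generated all the chiral half-BPS multiplets from a determinant on a superline $\mathbb{CP}^{1|2}$. To our knowledge no such description has been given for general operators.

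Here we remove the BPS restriction. We let the coordinates of the line generate a noncommutative algebra $\cU$, and we attach a functional $\cO_\tau$ of the prepotentials to each trace $\tau$ on $\cU$ that obeys an anomaly cancellation condition, see \p{main}. We prove three statements.
\begin{itemize}
\item[(A)] The $\cO_\tau$ are gauge invariant off shell, and they exhaust the gauge-invariant single-trace vertices built from the holomorphic Taylor expansion of the twistor connection around the line.
\item[(B)] In the interacting theory, $\tau\mapsto\cO_\tau$ is a bijection onto the single-trace local operators.
\item[(C)] On any ADHM (super)instanton, $\cO_\tau=\tau\tr\log R$, where $R$ is the usual ADHM matrix $f^{-1}$ taken at a noncommuting point.
\end{itemize}
The formula of \cite{CS2} is the lowest term of the expansion behind (B). The operators of \cite{CDEHKMS,CCM} come from two special traces, and Osborn's formula \cite{Osborn} is the case of (C) with a commutative trace.

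Several ingredients are borrowed. The determinant on a line goes back to \cite{Zupnik,Nair,Witten}. Expanding a background field in matrix-valued coordinates is familiar from coincident D-branes \cite{Myers}. The algebra $\cU$ is a supersymmetric version of the self-duality algebra of \cite{CDV}. Cyclic (co)homology has been used to describe single-trace operators in other settings \cite{MS,CG}. The Ward identity in Sect.~\ref{s3} is the colour-ordered form of the tree-level operator product of \cite{CP}.

\section{LHC superspace with matrix coordinates}\label{s2}

Our conventions are those of \cite{CS2}. The harmonics $u^\pm_\a$ obey $u^{+\a}u^-_\a=1$, the raising operator acts by $\pa^{++}u^-=u^+$, $\pa^{++}u^+=0$, and $\int du\,1=1$. We abbreviate $(12)=u_1^{+\a}u^+_{2\a}$. A harmonic function or distribution of charge $q$ contains the spins $j\geq|q|/2$, and this has the following standard consequences \cite{GIOS}. If it is annihilated by $\pa^{++}$, it is a polynomial of degree $q$ in $u^+$, and it vanishes for $q<0$. On charge $0$ the operator $\pa^{++}$ is onto, with the constants as its kernel. On charge $-1$ it is invertible, with Green's function
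\begin{align}\label{green}
\pa^{++}_1\frac1{(12)}=-\pa^{++}_2\frac1{(12)}=\delta(1,2)\,.
\end{align}
On charge $-m\leq-2$ it is injective, and its image is complemented by the monomials $u^-_{\a_1}\ldots u^-_{\a_{m-2}}$.

We collect the chiral superspace coordinates into $z^{\a a}=(x^{\a\da},\q^{\a A})$, where $a=(\da,A)$ takes $2|4$ values. We write $z^{\pm a}=u^\pm_\a z^{\a a}$ and $\pa^\pm_a=u^{\pm\a}\pa/\pa z^{\a a}$, so that $[\pa^{++},\pa^-_a]=\pa^+_a$. All brackets, traces and cyclic symmetries are graded. Odd indices are contracted with odd parameters, so only even quantities are ever reordered.

The theory is described by the $SU(N_c)$ connections
\begin{align}
\nabla^{++}=\pa^{++}+A^{++}\,,\qquad \nabla^+_a=\pa^+_a+A^+_a\,,\qquad \delta A=\pa\Lambda+[A,\Lambda]\,.
\end{align}
In the analytic frame $A^+_A=0$, while the prepotentials $A^{++}$, $A^+_\da$ and the parameter $\Lambda$ depend on $x,\q^+,u$. Analyticity and the first field equation combine into
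\begin{align}\label{con}
[\nabla^{++},\nabla^+_a]=0\,.
\end{align}
The second field equation fixes $[\nabla^+_\da,\nabla^+_\db]$ and distinguishes the full theory from the self-dual one. Neither equation is used before Sect.~\ref{s4}.

Let $y^a$ be $2|4$ supercommuting variables of charge $+1$. The shift $z^{\a a}\to z^{\a a}-u^{-\a}y^a$ adds $y$ to $z^+$ and leaves $z^-$ unchanged. In any gauge frame we define the Taylor series in $y$
\begin{align}\label{jet}
\cA(y,u)=\big[A^{++}-y^aA^+_a\big](z-u^-y,u)\,,\qquad \hat\Lambda(y,u)=\Lambda(z-u^-y,u)\,.
\end{align}
The base point $z$ is fixed and will often be omitted. At fixed $y$ we have $\pa^{++}\hat\Lambda=[\pa^{++}\Lambda-y\cdot\pa^+\Lambda](z-u^-y,u)$, and therefore
\begin{align}\label{gauge}
\delta\cA=\pa^{++}\hat\Lambda+[\cA,\hat\Lambda]\,.
\end{align}
In twistor language, $\cA$ is the connection expanded around the line $z$ in the holomorphic normal directions. Off shell its Taylor coefficients, and those of $\hat\Lambda$, are arbitrary smooth harmonic functions of the appropriate charge.

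Equation \p{gauge} survives the substitution $y^a\to Y^{+a}=u^+_\a Y^{\a a}$ even if the $Y^{\a a}$ do not commute. It is enough that
\begin{align}\label{alg}
[Y^{+a},Y^{+b}\}=0\quad\text{for all }u\,.
\end{align}
These are the super self-duality equations for constant fields. We denote by $\cU$ the associative superalgebra with generators $Y^{\a a}$ and relations \p{alg}. A \emph{trace of degree} $d$ is a linear functional $\tau$ on $\cU$ that vanishes on graded commutators and on all words of length different from $d$. We call it \emph{admissible} if $d\geq1$ and
\begin{align}\label{adm}
\tau\big(Y^{+a_1}\ldots Y^{+a_{d-1}}Y^{-b}\big)=0\quad\text{for all }u\,.
\end{align}
Applying $\pa^{++}$ we see that $\tau$ then also vanishes on any polynomial in $Y^+$. Thus \p{adm} removes the two highest $SU(2)_L$ spins, $d/2$ and $d/2-1$.

With the notation $Y_i^+=u^+_{i\a}Y^\a$, an equivalent condition is
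\begin{align}\label{div}
\tau\big(f(Y_1^+)\,g(Y_2^+)\big)\ \text{ is divisible by }(12)^2\ \text{ for all polynomials }f,g\,.
\end{align}
Indeed, put $u_2^+=u_1^++\varepsilon u_1^-$, so that $(12)=\varepsilon$. The term of order $\varepsilon^0$ is the trace of a polynomial in $Y_1^+$. By cyclicity the term of order $\varepsilon$ is a sum of expressions \p{adm}. Conversely, each expression \p{adm} arises in this way from a linear $g$.

\section{Composite operators}\label{s3}

For an admissible trace $\tau$ we define
\begin{align}\label{main}
\boxed{\ \cO_\tau(z)=\sum_{n=2}^\infty\frac{(-1)^{n-1}}{n}\int du_1\ldots du_n\,
\frac{\tau\,\tr\big[\cA(Y_1^+,u_1)\ldots\cA(Y^+_n,u_n)\big]}{(12)(23)\ldots(n1)}\ }
\end{align}
where $\tr$ is the colour trace. This is $\tau$ applied to the logarithm of the determinant of $\pa^{++}+\cA(Y^+,u)$, expanded with the Green's function \p{green}. The term $n=1$ is absent because $\tau$ vanishes on polynomials in $Y^+$. No regularization is needed. For $n=2$ the integrand is smooth by \p{div}, and for $n\geq3$ the inverse of the denominator is integrable. Like $A^{--}$, the expression \p{main} is a formal power series in the prepotentials. A finite form is given in the next section.

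We compare \p{main} with the most general \emph{single-trace vertex of degree} $d$,
\begin{align}\label{vert}
\cF=\sum_{n=2}^\infty\frac{(-1)^{n-1}}{n}\int du_1\ldots du_n\;F_n\,
\tr\big[\cA(y_1,u_1)\ldots\cA(y_n,u_n)\big]\Big|_{y_i=0}\,.
\end{align}
Here $F_n$ is a cyclically symmetric differential operator of order $d$ in the $y_i$, homogeneous and with coefficients that are arbitrary harmonic distributions. We identify it with the polynomial $F_n(u_i,\ka_i)$ obtained by applying it to $\exp\sum_i\ka_i\cdot y_i$. The coefficient of a monomial of degree $m$ in $\ka_i$ has charge $m-2$ in $u_i$. For $\cO_\tau$ we have
\begin{align}\label{ker}
F_n=\frac{\tau(E_1\ldots E_n)}{(12)(23)\ldots(n1)}\,,\qquad E_i=\exp\big(\ka_i\cdot Y_i^+\big)\,.
\end{align}
Gauge invariance of \p{vert} is required for all $N_c$, so that different cyclic orderings are independent.

\medskip\noindent
(A) \emph{For every admissible $\tau$ the vertex $\cO_\tau$ is invariant under \p{gauge}. Conversely, every gauge-invariant single-trace vertex of degree $d$ equals $\cO_\tau$ for a unique admissible trace of degree $d$.}
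\medskip

Both parts follow from one Ward identity. Insert \p{gauge} in \p{vert}, integrate by parts and collect the coefficient of $\tr[\hat\Lambda(1)\cA(2)\ldots\cA(n)]$. Gauge invariance becomes
\begin{align}\label{ward}
\pa_1^{++}F_n=\delta(1,2)\,F_{n-1}(\overline{12},3,\ldots,n)-\delta(n,1)\,F_{n-1}(2,\ldots,n-1,\overline{n1})\,,\qquad F_1\equiv0\,.
\end{align}
The argument $\overline{ij}$ stands for the harmonic $u_i=u_j$ together with $\ka_i+\ka_j$.

Let us check that \p{ker} solves \p{ward}. For $n=2$ the kernel is a polynomial in $u^+_1,u_2^+$ by \p{div}, so $\pa_1^{++}F_2=0$. For $n\geq3$ the kernel is integrable, and we may differentiate it at fixed, distinct $u_2,\ldots,u_n$. By \p{green} the poles at $(12)=0$ and $(n1)=0$ produce the two delta functions. At $u_1=u_2$ the relations \p{alg} give $E_1E_2=\exp\big((\ka_1+\ka_2)\cdot Y_2^+\big)$, and similarly at $u_n=u_1$. The residues are therefore the integrable kernels $F_{n-1}$ in \p{ward}. This proves the first part of (A). We did not use that the fields are traceless, so it holds for any matrix-valued $\cA$.

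For the converse, take any solution of \p{ward} and set
\begin{align}
N_n=(12)(23)\ldots(n1)\,F_n\,,\qquad N_1\equiv0\,.
\end{align}
Since $(ij)\,\delta(i,j)=0$, all the $\pa_i^{++}$ annihilate $N_n$. Hence $N_n$ is a polynomial in the $u_i^+$, of the same degree in $u_i^+$ as in $\ka_i$. We claim that
\begin{align}\label{coll}
N_n\big|_{u_1=u_2}=N_{n-1}(\overline{12},3,\ldots,n)\,.
\end{align}
For $n=2$, eq.~\p{ward} says that $F_2$ is itself a polynomial. So $N_2$ is divisible by $(12)^2$ and \p{coll} holds. For $n\geq3$ we work near a point where $(12)$ is the only vanishing bracket. There the difference $H=F_n-N_n/\big((12)\ldots(n1)\big)$ is supported on $u_1=u_2$, and
\begin{align}
\pa_1^{++}H=\delta(1,2)\,\frac{N_{n-1}(\overline{12},3,\ldots,n)-N_n}{(23)\ldots(n1)}\,.
\end{align}
Pair this with a test function that is annihilated by $\pa_1^{++}$ near $u_1=u_2$. The left-hand side gives zero, while the restriction of the test function to $u_1=u_2$ is arbitrary. The numerator thus vanishes on an open part of the diagonal, and being a polynomial it vanishes on all of it. This is \p{coll}.

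At $\ka_1=0$ the polynomial $N_n$ does not depend on $u_1$. So \p{coll} also implies that a leg with $\ka_i=0$ can be deleted. In particular, all the $N_n$ vanish if $d\leq1$. For $d\geq2$ we define a functional on the words of length $d$ by
\begin{align}\label{inv}
\tau\big((\ka_1\cdot Y_1^+)\ldots(\ka_d\cdot Y_d^+)\big)=\text{the part of }N_d\text{ linear in each }\ka_i\,.
\end{align}
The right-hand side is linear in each $u_i^+$ too, so this is well defined. It is cyclic because $N_d$ is. By \p{coll} it is symmetric in $\ka_1,\ka_2$ at $u_1=u_2$, and by cyclicity the same holds for any two neighbours. Thus $\tau$ respects \p{alg} and is a trace on $\cU$.

Next we show that $N_n=\tau(E_1\ldots E_n)$. Both sides obey \p{coll}. Consider on either side the terms of degree $m_i$ in $\ka_i$, with $\sum m_i=d$. Delete the legs with $m_i=0$, and use \p{coll} to split each remaining leg into $m_i$ legs with a common harmonic. This expresses the polarization of the chosen terms through the multilinear part of the $d$-point function, on which the two sides agree by \p{inv}. The equality follows. For $n=2$ it gives \p{div}, so $\tau$ is admissible.

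Finally, $\cF-\cO_\tau$ is gauge invariant and all its $N_n$ vanish. If it were not zero, its first non-vanishing kernel would be annihilated by all the $\pa_i^{++}$, according to \p{ward}. That kernel would be a polynomial whose product with $(12)\ldots(n1)$ is zero, which is impossible. So $\cF=\cO_\tau$. Uniqueness follows from \p{inv}, and (A) is proved.

The proof also shows that \p{adm} is exactly the anomaly cancellation condition. If it fails, no prescription for the singular integrals in \p{main} can make the series gauge invariant.

\section{Frames and letters}\label{s4}

We now evaluate \p{main} in several gauges. Let $h(z,u)$ be the bridge to the central frame, $\nabla^{++}h=0$, and let $U(1,2)=h(u_1)h(u_2)^{-1}$ be the parallel propagator \cite{BS,CS2}. The $y$-independent gauge transformation $h$ turns $\cA$ into $h^{-1}Bh$, where $B(y,u)=\cA(y,u)-\cA(0,u)$. Since $B=O(y)$, the series terminates:
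\begin{align}\label{finite}
\cO_\tau=\sum_{n=2}^{d}\frac{(-1)^{n-1}}{n}\int du_1\ldots du_n\,
\frac{\tau\,\tr\big[B(Y_1^+,u_1)\,U(1,2)\ldots B(Y_n^+,u_n)\,U(n,1)\big]}{(12)(23)\ldots(n1)}\,.
\end{align}

One can go further and bring any $\cA$ to the Wess--Zumino form
\begin{align}\label{WZ}
\bW(y,u)=\sum_{m\geq2}\bW_m\,,\qquad
\bW_m=y^{a_1}\ldots y^{a_m}\,u^-_{\a_1}\ldots u^-_{\a_{m-2}}\,\Phi^{\a_1\ldots\a_{m-2}}_{a_1\ldots a_m}\,.
\end{align}
To see this, solve $e^{-\hat\Lambda}(\pa^{++}+\cA)e^{\hat\Lambda}=\pa^{++}+\bW$ order by order in $\cA$. At each order $\bW-\pa^{++}\hat\Lambda$ is a known sum of commutators. The coefficient of $y^m$ in $\hat\Lambda$ has charge $-m$, so the properties of $\pa^{++}$ listed in Sect.~\ref{s2} give a solution, unique if $\int du\,\hat\Lambda(0,u)=0$. Every step is continuous on smooth functions. The \emph{letters} $\Phi$ are therefore series of ordered products of $\cA$ with distributional kernels.

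The letters are unique up to a constant conjugation. Indeed, suppose $\pa^{++}\gamma=\gamma\bW'-\bW\gamma$. The term $\gamma_0$ of order $y^0$ is constant, and after a conjugation we may take $\gamma_0=1$. If $\gamma_1=\ldots=\gamma_{m-1}=0$, then $\pa^{++}\gamma_m=\bW'_m-\bW_m$. The two sides lie in complementary subspaces, so $\gamma_m=0$ and $\bW'_m=\bW_m$.

For instance, let $B_m$ be the term of order $y^m$ in $B$. Removing $h^{-1}B_1h$ with the Green's function \p{green} and averaging the next order over the sphere, we find
\begin{align}\label{W2}
\bW_2=\int du\,h^{-1}B_2\,h-\int du_1du_2\,\frac{h^{-1}(u_1)\,B_1(y,u_1)\,U(1,2)\,B_1(y,u_2)\,h(u_2)}{(12)}\,.
\end{align}
The $y^Ay^B$ component of \p{W2} is the two-term formula for $W_{AB}$ of \cite{CS2,KMSW1}, written in the central frame.

Let us now impose \p{con} and identify all the letters. In the central frame $\nabla^{++}=\pa^{++}$, and \p{con} says that $\nabla^+_a=u^{+\a}\nabla_{\a a}$ with a harmonic-independent connection. Put $X^\pm=y^au^{\pm\a}\nabla_{\a a}$ and
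\begin{align}
W(y)=[X^-,X^+]\,.
\end{align}
This is independent of the harmonics, because $[y^a\nabla_{\a a},y^b\nabla_{\b b}]$ is antisymmetric in $\a,\b$. Its components are the superfields $\bar F_{\da\db}$, $\bar\psi_{\da A}$ and $W_{AB}$, the last one entering as $-y^Ay^BW_{AB}$. The other half $F_{\a\b}$ of the field strength drops out of $W(y)$, so we need not assume self-duality.

The definition \p{jet} can be written as
\begin{align}
\pa^{++}+\cA=e^{-y\cdot\pa^-}\big(\pa^{++}-X^+\big)e^{y\cdot\pa^-}\,.
\end{align}
The product $e^{-X^-}e^{y\cdot\pa^-}$ contains no derivatives, since it is the parallel transporter along the segment between $z-u^-y$ and $z$. We use it as a gauge transformation, as in the Fock--Schwinger gauge. From $[\pa^{++},X^-]=X^+$ we get
\begin{align}
e^{-X^-}\big(\pa^{++}-X^+\big)e^{X^-}=\pa^{++}+\sum_{k\geq0}(-1)^k\Big(\frac1{(k+1)!}-\frac1{k!}\Big)({\rm ad}\,X^-)^kX^+\,.
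\end{align}
The term $k=0$ cancels, and what remains has the form \p{WZ}:
\begin{align}\label{letters}
\boxed{\ \bW(y,u)=\sum_{m\geq2}\frac{m-1}{m!}\,\big(-y\cdot\nabla^-\big)^{m-2}\,W(y)\ }
\end{align}
So the letters are the symmetrized covariant derivatives of $W$. Substituting $\bW$ for $\cA$ in \p{main} gives $\cO_\tau$ as a finite sum of single-trace products of at most $d/2$ letters.

At $\q=0$, the letters with $r=0,1,2,3,4$ indices of $SU(4)$ are non-zero multiples of the totally symmetrized derivatives of $\bar F_{\da\db}$, $\bar\psi_{\da A}$, $\phi_{AB}$, $\psi^A_\a$, $G_{\a\b}$, respectively, up to commutator terms.\footnote{For $r=0$ this is immediate from \p{letters}. For $r\geq1$ linearize in the Wess--Zumino gauge of \cite{CS2}, where $A^{++}=\sum_{r=2}^4A^{++}_r$, with $A^{++}_r$ of order $(\q^+)^r$ and containing $\phi,\psi,G$. Then \p{con} gives $A^+_\da=u^{+\a}A_{\a\da}+\q^{+A}\bar\psi_{\da A}+\sum_r\pa^-_\da A^{++}_r/(r-1)$. The terms of \p{jet} with $r\geq1$ are already of the form \p{WZ}. The coefficient of $(-y^\da\pa^-_\da)^k$ is $1/k!$ for $r=1$ and $\big(1+k/(r-1)\big)/k!$ for $r\geq2$.}
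Here $G_{\a\b}$ is the Lagrange multiplier, proportional to $F_{\a\b}$ on shell. It is well known that the field equations and Bianchi identities reduce every gauge-covariant local field to a unique polynomial in these symmetrized derivatives, see \cite{Beisert} or Sect.~2.2 of \cite{KMSW2}. The commutator terms increase the number of fields at fixed dimension, so they amount to an invertible triangular redefinition. Hence the cyclic words of length at least two in the letters $\Phi$ are a basis of single-trace operators, provided $N_c$ is large enough to exclude trace identities. We arrive at the second statement.

\medskip\noindent
(B) \emph{The map $\tau\mapsto\cO_\tau|_{\q=0}$ is a linear bijection from the finite sums of admissible traces onto the single-trace local operators of the interacting theory, modulo the field equations. At a fixed finite $N_c$ the map is still onto.}
\medskip

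Indeed, the trace of any product of letters is a gauge-invariant vertex of the form \p{vert}, because the letters are unique up to conjugation. By (A) it equals some $\cO_\tau$, so the map is onto. If $\cO_\tau$ is the zero operator, it vanishes as a polynomial in the letters. Every $\cA$ is gauge equivalent to some $\bW$, so $\cO_\tau$ vanishes for all $\cA$, and $\tau=0$ by (A). In particular, the operators containing $\bar\psi$, $\bar F$ and covariant derivatives are obtained without using $\bar Q$-supersymmetry.

Let us give some examples. The Konishi multiplet $K=\frac12\ep^{ABCD}\tr(W_{AB}W_{CD})$ comes from
\begin{align}\label{tK}
\tau_K\big(Y^{\a A}Y^{\b B}Y^{\gamma C}Y^{\delta D}\big)=\ep^{ABCD}\big(\ep^{\a\b}\ep^{\gamma\delta}+\ep^{\b\gamma}\ep^{\delta\a}\big)\,,
\end{align}
with $\tau_K=0$ on words containing an even generator. This functional is graded cyclic. It respects \p{alg}, which is symmetric in $A,B$, and it is admissible because it has spin zero. Only $n=2$ contributes, with $\bW_2=-\frac12Y^{+A}Y^{+B}W_{AB}$. The trace cancels the denominator $(12)(21)$ and leaves $\cO_{\tau_K}=-K/4$.

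For the half-BPS multiplets keep only the odd generators with $A=1,2$. Let them act on a space spanned by an even spinor $s^\a$ and two odd vectors $f^1,f^2$:
\begin{align}
Y^{+A}s=(u^+_\a s^\a)f^A\,,\qquad Y^{+1}f^2=-Y^{+2}f^1=t\,u^+\,,\qquad Y^{+1}f^1=Y^{+2}f^2=0\,.
\end{align}
The relations \p{alg} hold, and any product of three $Y^+$ vanishes. The supertrace is therefore admissible in every degree $d\geq4$. We have $\bW=-JW_{12}$, where $J=Y^{+1}Y^{+2}$ acts as $t\,u^{+\a}u^+_\b$ on $s$ and as zero on $f^A$. So ${\rm str}\,(J_1\ldots J_n)=(-t)^n(12)\ldots(n1)$, and \p{main} sums to $\tr\log(1+tW_{12})$. This is the generating function of \cite{CCM}. If instead the same four generators anticommute and $\tau$ is their Berezin integral, \p{main} becomes the formula of \cite{CDEHKMS} for the stress-tensor multiplet.

A count provides an independent check of (B) in all degrees. Keep only the two generators $M^\a=Y^{\a\dot1}$. The relations \p{alg} are then empty, so the traces are dual to the two-colour necklaces of length $d$. Let $\nu_d$ be their number. Condition \p{adm} removes one multiplet of spin $d/2$ and leaves $\nu_d-d-1$ traces. On the other side, the letters are the symmetrized derivatives $\nabla_{\a_1\dot1}\ldots\nabla_{\a_{m-2}\dot1}\bar F_{\dot1\dot1}$, with generating function $V(t)=t^2/(1-t)^2$. By P\'olya's theorem the operators are counted by
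\begin{align}
-\sum_{k\geq1}\frac{\varphi(k)}k\log\big(1-V(t^k)\big)-V(t)=\sum_{d\geq1}\big(\nu_d-2-(d-1)\big)\,t^d\,,
\end{align}
where $\varphi$ is Euler's function and we used $1-V=(1-2t)/(1-t)^2$. The two numbers agree.

\section{Form factors and instantons}

The tree-level MHV form factor of an operator is obtained by inserting on-shell states into its vertex \cite{KMSW2,CS3}. For these states $A^+_\da=0$, and $A^{++}$ is $e^{\ka_i\cdot z^+}$ times a delta function that sets $u^+=\lambda_i$, with $\ka_{ia}=(i\tilde\lambda_{i\da},\eta_{iA})$. The colour-ordered form factor is thus the kernel \p{ker}. Up to the normalization of the states,
\begin{align}\label{ff}
\langle1,\ldots,n|\cO_\tau(0)|0\rangle^{\rm tree}_{\rm MHV}
=\frac{\tau\big(e^{P_1\cdot Y}\ldots e^{P_n\cdot Y}\big)}{\langle12\rangle\langle23\rangle\ldots\langle n1\rangle}\,,\qquad
P_i\cdot Y=\ka_{ia}\lambda_{i\a}Y^{\a a}\,.
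\end{align}
By (B) this covers all the single-trace form factors computed in \cite{KMSW2,CS3}. The numerator is a Wilson line of the constant self-dual field $Y$ along the null polygon of the supermomenta. Equation \p{inv} makes the inverse map explicit: the trace that belongs to a given operator is the multilinear part of its $d$-point numerator.

The determinant can also be evaluated on backgrounds that are not perturbative. A (super)instanton of charge $k$ is given by the ADHM data \cite{ADHM,Siegel}
\begin{align}
\Delta^\a(z)=a^\a+b_az^{\a a}\,,\qquad \tD^\a(z)=\tilde a^\a+\tilde b_az^{\a a}\,,\qquad \tD^+(z)\,\Delta^+(z)=0\,.
\end{align}
Here $\Delta^\a$ is an $(N_c+2k)\times k$ matrix, $\tD^\a$ is a $k\times(N_c+2k)$ matrix, and the constraint holds for all $z,u$. It implies that
\begin{align}\label{R}
R(z)=\tD^+(z)\,\Delta^-(z)=-\tD^-(z)\,\Delta^+(z)
\end{align}
is independent of the harmonics. This $k\times k$ matrix is usually called $f^{-1}$, and we assume it invertible at the point $z$. The connection in the central frame is $A_{\a a}=\tilde v\,\pa_{\a a}v$, where $\tD^\a v=0$, $\tilde v\Delta^\a=0$ and $\tilde vv=1$.

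The constraint involves only $z^+$, so by \p{alg} it remains true for $z\to z+Y$. Hence $R(z+Y)$, defined by \p{R} with the factors in the order shown, is again independent of the harmonics. A similar matrix occurs in the tensor product of two instantons \cite{CGT}.

\medskip\noindent
(C) \emph{For all $k$ and $N_c$ and every admissible $\tau$, the value of $\cO_\tau$ on the instanton is}
\begin{align}\label{osb}
\boxed{\ \cO_\tau(z)=\tau\,\tr_k\log\big[R(z)^{-1}R(z+Y)\big]\ }
\end{align}

To prove this we apply (A) to a pure gauge of rank $N_c+2k$. With $z'=z-u^-y$, form the invertible square matrix
\begin{align}
g(y,u)=\Big(\Delta^+(z')\,,\ v(z')\,,\ \Delta^-(z')R(z')^{-1}R(z)\Big)\,.
\end{align}
Its three block columns have charges $1,0,-1$, and it satisfies
\begin{align}\label{rows}
\tD^+(z')\,g=\big(0,0,R(z)\big)\,,\qquad \tilde v(z')\,g=(0,1,0)\,.
\end{align}
The matrices $\Delta^+(z')=\Delta^+(z)+b\cdot y$ and $\tD^+(z')$ are annihilated by $\pa^{++}$, while $\tilde v(z')\pa^{++}v(z')=\cA$. Together with \p{rows} this gives
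\begin{align}\label{tri}
\pa^{++}g=g\,\cB\,,\qquad
\cB=\begin{pmatrix}0&C_1&1+C_2\\0&\cA&C_3\\0&0&0\end{pmatrix}.
\end{align}
At $y=0$ we have $g_0=(\Delta^+,v,\Delta^-)$ and $\pa^{++}g_0=(0,0,\Delta^+)$. So $\cA$ and the $C_i$ are $O(y)$, and all the series below terminate once $\tau$ is applied.

The matrix $\gamma=gg_0^{-1}=1+O(y)$ has charge zero, and $\gamma^{-1}\pa^{++}\gamma=g_0\cV g_0^{-1}$ with $\cV=\cB-\cB|_{y=0}$. By (A) the series \p{main} vanishes on this pure gauge. In that series two neighbouring vertices $\cV$ are joined by $\cG(1,2)=g_0^{-1}(u_1)\,g_0(u_2)/(12)$. The first column and the last row of $\cV$ are zero, so only four blocks of $\cG$ occur. The last two rows of $g_0^{-1}$ are $\tilde v$ and $R^{-1}\tD^+$, and $\tD^+(u_1)\Delta^+(u_2)=(12)R$. Therefore
\begin{align}
\cG_{22}=\frac1{(12)}\,,\qquad \cG_{31}=1\,,\qquad \cG_{21}=\cG_{32}=0\,.
\end{align}

The terms that contain only $\cG_{22}$ add up to $\cO_\tau$. A term with $r\geq1$ factors $\cG_{31}$ breaks into $r$ open chains. Each chain is either a single $C_2$ or a sequence $C_1\cA\ldots\cA\,C_3$. Summed with their signs, the chains give $S-1$, where
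\begin{align}\label{S}
S=\int du\,\big(1+C_2+C_1\chi_2\big)\,,\qquad \chi_2=-(\pa^{++}+\cA)^{-1}C_3\,,
\end{align}
and from now on $y=Y^+$. The terms with $r$ chains come with the weight $(-1)^{r-1}/r$ of the logarithm. The only term of $\tau\tr_k\log S$ that is missing from \p{main} is the one with a single vertex, $\int du\,\tau\tr_kC_2$, and it vanishes by admissibility. We conclude that
\begin{align}\label{zero}
\cO_\tau+\tau\,\tr_k\log S=0\,.
\end{align}

It remains to find $S$. The function $1+C_2+C_1\chi_2-S$ has charge zero and vanishing average, so it equals $-\pa^{++}\chi_1$ for some $\chi_1$ of charge $-2$. The column $\chi=(\chi_1,\chi_2,1)^T$ then obeys $(\pa^{++}+\cB)\chi=(S,0,0)^T$. By \p{tri} this means
\begin{align}
\pa^{++}(g\chi)=\Delta^+(z+Y)\,S\,.
\end{align}
The product $g\chi$ has charge $-1$, on which $\pa^{++}$ is invertible. Hence $g\chi=\Delta^-(z+Y)\,S$. Multiplying on the left by $\tD^+(z+Y)$ and using \p{rows}, we get $R(z)=R(z+Y)\,S$. Substituting this in \p{zero} proves \p{osb}.

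Suppose that $\tau$ treats the even generators as commuting and is the Lorentz singlet of degree four. Then $\cO_\tau$ is a non-zero multiple of $\tr(\bar F_{\da\db}\bar F^{\da\db})$, and the right-hand side of \p{osb} is a multiple of $\Box^2\log\det R$. This is Osborn's formula \cite{Osborn,DHKM}. Commutative traces give only derivatives of $\det R$, and the other operators need noncommutative ones. For example, \p{tK} gives the Konishi multiplet on any multi-instanton, with all its fermionic moduli.

We can test \p{osb} on a noncommutative trace in the sector $M^\a=Y^{\a\dot1}$. The ADHM constraint implies $\tilde b_{\dot1}b_{\dot1}=0$ and $\tilde b_{\dot1}\Delta^\a=-\tD^\a b_{\dot1}\equiv Rc^\a$. So \p{osb} becomes
\begin{align}\label{sector}
\cO_\tau=\frac{(-1)^{d-1}}d\,\tau\,\tr_k\big(c^-M^+-c^+M^-\big)^d\,.
\end{align}
For $\tau(M^\a M^\b M^\gamma M^\delta)=\ep^{\a\b}\ep^{\gamma\delta}+\ep^{\b\gamma}\ep^{\delta\a}$ this equals $-\frac12\tr_k[c^-,c^+]^2$. On the other hand, the standard ADHM curvature gives $\bW_2=\tilde v\,(b\cdot y)R^{-1}(\tilde b\cdot y)\,v$, so that $\cO_\tau=-\frac12\tr\,(\tilde vb_{\dot1}R^{-1}\tilde b_{\dot1}v)^2$. The completeness relation $v\tilde v=1+\Delta^+R^{-1}\tD^--\Delta^-R^{-1}\tD^+$ yields $R^{-1}\tilde b_{\dot1}v\tilde vb_{\dot1}=[c^-,c^+]$, and the two results coincide.

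All our statements concern classical operators, that is, the bare vertices to be inserted in correlators and form factors. Multi-trace operators are products of the $\cO_\tau$. We have not addressed renormalization, and it would be interesting to describe the dilatation operator directly on the traces of $\cU$.

\end{document}
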